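\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\title{The local index formula for free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\mathord{\uparrow}}}
\newcommand{\dn}{{\mathord{\downarrow}}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
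\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{Index}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sign}{Sign}
\newcommand{\ncint}{\mathop{\mathchoice{{-}\mkern-19mu\int}%
  {{-}\mkern-16mu\int}{{-}\mkern-16mu\int}{{-}\mkern-16mu\int}}\nolimits}

\begin{document}

\maketitle

\begin{abstract}
We prove a local index formula for the free orthogonal quantum groups
$O_Q^+$, that is, for the compact quantum groups with the fusion rules of
$SU(2)$. Outside the family $SU_q(2)$, their reduced algebras carry no
finitely summable spectral triple. The heat traces of the Dirac operator are
nevertheless meromorphic, and we find all their poles. The Chern character is
a residue cocycle of degree one if the Haar state is not a trace. If it is a
trace, the cocycle has degree three, and this degree cannot be lowered. We also
compute the periodic cyclic cohomology of $O_N^+$: it is spanned by the Haar
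trace and the local cocycle.
\end{abstract}

\textit{Key words and phrases}: Noncommutative geometry, spectral triple,
free quantum group, cyclic cohomology.

\textit{Mathematics Subject Classification:} Primary 58B34; Secondary 46L67,
19D55.

\section{Introduction}

The Dirac operator of \cite{Naiad} gives the quantum group $SU_q(2)$ the
spectrum of the round $3$-sphere. Its Connes--Moscovici index formula
\cite{CM} was worked out in \cite{Source}, following the analysis of another
spectral triple in \cite{ConnesSUq}. The dimension spectrum is $\{1,2,3\}$,
and yet the index is computed by a cyclic cocycle of degree one. This is an
instance of the ``dimension drop'', already visible in the cyclic cohomology
of the algebra \cite{MNW}. Degree three has since been recovered in twisted
cohomology \cite{HK,KRS,RSY}, and the Dirac operator has been extended to all
$q$-deformed simply connected simple compact Lie groups \cite{NTDirac}.

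All these quantum groups are coamenable. The free orthogonal quantum groups
$O_Q^+$ of Van Daele and Wang \cite{VDW}, attached to $N\times N$ matrices $Q$,
are the basic examples which are not. By a theorem of Banica \cite{Banica},
they exhaust the compact quantum groups with the fusion rules of $SU(2)$, the
case $N=2$ being that of $SU_q(2)$. Their $K$-theory is that of a $3$-sphere
\cite{Voigt}, and the algebra of $O_N^+$ (the case $Q=1$) satisfies
homological Poincar\'e duality in dimension three \cite{CHT}. For $N\geq 3$,
however, the Connes--Moscovici theorem is not available, since the reduced
algebra has no finitely summable spectral triple at all
(Proposition~\ref{pr:no-go}). In this paper we obtain a local index formula
for the whole family, and we determine exactly when the dimension drops.

The operator $D$ is that of \cite{Naiad}, which makes sense for any fibre
functor on the representation category of $SU_q(2)$. Transport along monoidal
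equivalences \cite{BdRV} is a known device, used for Kasparov cycles in
\cite{Voigt} and for spectral triples in \cite{DeSadeleer}. It does not
transport operator traces, which depend on the fibre functor. Our main tool is
a recursion for these traces. It shows that the functions $\Tr(b\,e^{-z|D|})$
are meromorphic on $\C$ for all $b$ in an algebra of pseudodifferential
operators. For $N\geq 3$ the poles are simple. Three of them collide at $z=0$
when $N=2$, and the resulting triple pole accounts for the dimension spectrum
$\{1,2,3\}$ of \cite{Source}.

Write $\ncint b$ for the residue at $z=0$, and put $F=\Sign D$,
$P=\frac12(1+F)$, $\delta a=[|D|,a]$ and $da=[P,a]$. Let $N\geq 3$. If the
Haar state is not a trace, we show that the Chern character is represented by
$-\ncint Pa_0\,\delta a_1$. If it is a trace, the Chern character is
represented by the cyclic cocycle
$$
\frac16\ncint Fa_0\bigl(\delta a_1\,da_2\,da_3-da_1\,\delta a_2\,da_3
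+da_1\,da_2\,\delta a_3\bigr),
$$
whose Hochschild class is nonzero. Thus, within this family, the dimension
drop is caused by the modular group of the Haar state. It disappears in the
tracial case, without any twisting, although the representation category is
still that of a quantum $SU(2)$ with $|q|<1$.

We then evaluate these cocycles on the fundamental unitary, where they give
index one. Lastly, we prove the analogue for $O_N^+$ of the computation in
\cite{MNW}: the periodic cyclic cohomology is one-dimensional in each parity,
and the cocycle above spans its odd part.

\section{The spectral geometry of \boldmath $O_Q^+$}

Let $N\geq 2$ and let $Q\in GL_N(\C)$ satisfy $Q\bar Q=\eps 1$, with
$\eps=\pm1$. The Hopf $*$-algebra $\A=\A(O_Q^+)$ is generated by the entries
of a unitary matrix $u=(u_{ij})$ subject to $u=Q\bar uQ^{-1}$, where
$\bar u=(u_{ij}^*)$. We write $h$ for its Haar state and $C_r(O_Q^+)$ for its
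closure in the GNS representation. Define $0<q\leq1$ and $\rho\geq1$ by
$$
q+q^{-1}=\Tr Q^*Q,\qquad \rho+\rho^{-1}=N.
$$
The list of eigenvalues of $Q^*Q$ is stable under inversion, so
$1\leq\rho\leq q^{-1}$. One has $\rho q=1$ exactly when $Q$ is unitary, and
this happens exactly when $h$ is a trace. This is the \emph{Kac case}; there
$Q^t=\eps Q$. \emph{We assume throughout that $q<1$}, which excludes only
$SU(2)$ and $SU_{-1}(2)$. Put $[n]=(q^{-n}-q^n)/(q^{-1}-q)$.

We need the following facts \cite{Banica,NTBook}. Let $V=\C^N$ carry the
representation $u$, let $\cu=\sum_ie_i\ox Qe_i\colon\C\to V\ox V$, and let
$\ca=\cu^*$. These are intertwiners, and
$(\ca\ox1)(1\ox\cu)=(1\ox\ca)(\cu\ox1)=\eps$. The irreducible representations
are the ranges $V_n\subset V^{\ox n}$ of the Jones--Wenzl projectors $p_n$;
here $V_n$ is the common kernel of the maps $1\ox\ca\ox1$. The fusion rules
are those of $SU(2)$, with $V_n$ of spin $n/2$, and
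\begin{equation}
(\ca\ox1)(1\ox p_{n+1})(\cu\ox1)=(1\ox\ca)(p_{n+1}\ox1)(1\ox\cu)
=\frac{[n+2]}{[n+1]}\,p_n.
\label{eq:ptrace}
\end{equation}
The dimension of $V_n$ is $m_n=\rho^n+\rho^{n-2}+\dots+\rho^{-n}$. We set
$V_n=0$ for $n<0$. The decompositions of $V\ox V_n$ and of $V_n\ox V$ into
$V_{n+1}\oplus V_{n-1}$ are given, respectively, by the coisometries
$$
T^+=p_{n+1},\quad T^-=\sqrt{\tfrac{[n]}{[n+1]}}\,(\ca\ox1);\qquad
R^+=p_{n+1},\quad R^-=\sqrt{\tfrac{[n]}{[n+1]}}\,(1\ox\ca).
$$
For $\eta\in V$ let $T_\eta^\pm\zeta=T^\pm(\eta\ox\zeta)$. These are the
creation and (rescaled) annihilation operators on the Fock space
$\bigoplus_nV_n$ studied in \cite{HN}.

\begin{lem}
\label{lm:matrices}
Identify each $V_n\ox V$ with $V_{n+1}\oplus V_{n-1}$ by means of $R^\pm$.
Then, on $V_n\ox V$,
\begin{equation}
T_\eta^+\ox1=\begin{pmatrix}T_\eta^+&0\\-s_nT_\eta^-&c_nT_\eta^+\end{pmatrix},
\qquad
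T_\eta^-\ox1=\begin{pmatrix}c_nT_\eta^-&s_nT_\eta^+\\0&T_\eta^-\end{pmatrix},
\label{eq:matrices}
\end{equation}
where $s_n=-(-\eps)^n/[n+1]$ and $c_n=\sqrt{1-s_n^2}$.
\end{lem}

\begin{proof}
The zero entries are forced by the fusion rules. The entries with coefficient
$1$ express the equalities $R^\pm(T^\pm\ox1)=T^\pm(1\ox R^\pm)$, which are
immediate from the definitions. The other four compare two orthonormal bases
of the space of intertwiners $V\ox V_n\ox V\to V_n$:
$$
\alpha_\up=R^+(T^-\ox1),\quad \alpha_\dn=R^-(T^+\ox1);\qquad
\beta_\up=T^-(1\ox R^+),\quad \beta_\dn=T^+(1\ox R^-).
$$
For $n\geq1$, \eqref{eq:ptrace} gives
$\alpha_\up\beta_\up^*=\alpha_\dn\beta_\dn^*=\sqrt{[n][n+2]}/[n+1]=c_n$.
Hence there is a number $\sigma_n$ with
$$
\alpha_\up=c_n\beta_\up+\bar\sigma_n\beta_\dn,\qquad
\alpha_\dn=-\sigma_n\beta_\up+c_n\beta_\dn .
$$
For $n=0$ we have $\alpha_\up=\beta_\dn=0$ and $\alpha_\dn=\beta_\up$, so
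these relations hold with $\sigma_0=-1$. Now
$\sum_iT^+_{e_i}T^+_{Qe_i}\ox1=0$. The lower left entry of this identity is
$$
\sigma_{n+1}\sum_iT^-_{e_i}T^+_{Qe_i}
+c_{n+1}\sigma_n\sum_iT^+_{e_i}T^-_{Qe_i}=0\quad\text{on }V_{n+1}.
$$
The two sums equal $\sqrt{[n+3]/[n+2]}$ and $\eps\sqrt{[n+1]/[n+2]}$.
Therefore $[n+2]\sigma_{n+1}=-\eps[n+1]\sigma_n$, and $\sigma_n=s_n$.
\end{proof}

Denote by $u_{\xi\eta}\in\A$ the matrix coefficient of vectors
$\xi,\eta\in V_n$. The map $u_{\xi\eta}\mapsto\bar\xi\ox\eta$ identifies
$L^2(\A,h)$ with $\bigoplus_n\bar V_n\ox V_n$. By the orthogonality relations,
$V_n$ keeps its scalar product, while that of $\bar V_n$ is modified in a way
that will not matter. The spinor space is
$$
\H=L^2(\A,h)\ox V=\bigoplus_{n\geq0}\H_n,\qquad
\H_n=\bar V_n\ox(V_{n+1}\oplus V_{n-1})=\H_n^\up\oplus\H_n^\dn .
$$
The algebra acts by left multiplication. For $\xi,\eta\in V$ this reads
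\begin{equation}
u_{\xi\eta}=u^+_{\xi\eta}+u^-_{\xi\eta},\qquad
u^\pm_{\xi\eta}=\overline{T^\pm_\xi}\ox T^\pm_\eta\ox1 .
\label{eq:rep}
\end{equation}
The Dirac operator is
\begin{equation}
D=\begin{pmatrix}n+\frac32&0\\0&-n-\frac12\end{pmatrix}
\quad\text{on }\H_n^\up\oplus\H_n^\dn .
\end{equation}
For $N=2$ and $\eps=-1$ this is, up to conventions, the spectral triple of
\cite{Naiad}, with $n=2j$. Let $E_n$ be the projector onto $\H_n$. As in the
Introduction, $F=\Sign D$, $P=\frac12(1+F)$, $\delta=[|D|,\cdot\,]$ and
$d=[P,\cdot\,]$; also $P^\dn=1-P$.

The matrix $u$ acts as a unitary on $V\ox\H$. We decompose
\begin{equation}
V\ox\H_n\simeq\bar V_n\ox(V\ox V_n\ox V)
\simeq\bar V_n\ox\bigl(V_{n+2}\oplus(V_n\ox\C^2)\oplus V_{n-2}\bigr),
\label{eq:decomp}
\end{equation}
using $\beta_\up,\beta_\dn$ for the middle summand. When $n=0$, only the first
coordinate of $\C^2$ is present.

\begin{lem}
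\label{lm:XY}
The operators $X=u^*du$ and $Y=u^*\delta u$ preserve $V\ox\H_n$. In the
decomposition \eqref{eq:decomp},
$$
P=1\oplus\begin{pmatrix}1&0\\0&0\end{pmatrix}\oplus0,\qquad
X=0\oplus\begin{pmatrix}-s_n^2&c_ns_n\\c_ns_n&s_n^2\end{pmatrix}\oplus0,\qquad
Y=1\oplus(-F-X)\oplus(-1).
$$
\end{lem}

\begin{proof}
The formula for $P$ is clear. Let $x$ act on each $\H_n$ as $1\ox x_n$, where
$x_n$ is an operator on $V_n\ox V$. By \eqref{eq:rep}, $xu=u\tilde x$, where
$\tilde x$ acts on $V\ox\H_n$ through the factor $V\ox V_n\ox V$ as
$\sum_\pm(T^\pm\ox1)^*x_{n\pm1}(T^\pm\ox1)$. Taking $x=P$ and $x=|D|$ gives
the outer summands of $X$ and $Y$. On the middle summand it gives
$u^*Pu=\alpha_\up^*\alpha_\up$, the projector onto $(c_n,s_n)$, and
$u^*|D|u=n+\frac32-u^*Pu$. Since $|D|=n+\frac12+P$ there, the result follows.
\end{proof}

Let $\B$ be the unital algebra generated by $P$ and all $u^\pm_{\xi\eta}$. It
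contains $\A$, and each of its elements changes $n$ by a bounded amount. The
four corners of $u^\pm_{\xi\eta}$ are eigenvectors of $\delta$, so $\B$ is
spanned by such eigenvectors. The set
$$
\I=\{\,b\in\B:\|bE_n\|=O(q^n)\,\}
$$
is a $\delta$-stable ideal. Since $\dim\H_n=Nm_n^2$, the elements of $\I^3$
are always traceclass, and those of $\I^2$ are traceclass unless we are in the
Kac case.

\begin{prop}
\label{pr:triple}
The triple $(\A,\H,D)$ is a regular spectral triple, with $d\A\subset\I$ and
$\Tr e^{-t|D|}<\infty$ for $t>2\log\rho$. The commutators $[F,a]$, $a\in\A$,
all lie in the Schatten class $\L^p$ if and only if $\rho^2q^p<1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:XY}, the nonzero singular values of $du$ on $V\ox\H_n$ equal
$1/[n+1]$, with multiplicity $2m_n^2$ for $n\geq1$. This proves the statements
on commutators with $F$. For $k\geq0$ the operator
$$
\delta^k([D,a])=F\,\delta^{k+1}(a)+2\,\delta^k(da)\,|D|
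$$
is bounded, because $\delta^k(da)\in\I$. Also $\delta^k(a)\in\B$, and
regularity follows. The bound on the heat trace comes from
$\dim\H_n=Nm_n^2$.
\end{proof}

For $N\geq3$ this triple is not finitely summable. No other choice would be,
by the argument used for nonamenable groups in \cite{ConnesHyper}.

\begin{prop}
\label{pr:no-go}
If $N\geq3$, there is no finitely summable spectral triple over the
$C^*$-algebra $C_r(O_Q^+)$.
\end{prop}

\begin{proof}
Such a triple yields a hypertrace \cite{ConnesHyper}. Its restriction $\tau$
is a tracial state for which $x\ox y^{\mathrm{op}}\mapsto\tau(xy)$ is a state
on the minimal tensor product \cite[Thm.~6.2.7]{BO}. Let $\kappa$ be the
unitary antipode. In a suitable orthonormal basis,
$\kappa(u_{ji})=(r_j/r_i)\,u_{ij}^*$ with $r_i>0$. Apply the state
$x\ox y\mapsto\tau(x\kappa(y))$ to the coproduct of $\sum_iu_{ii}$, an element
of norm $2$ \cite{Banica}. The matrix $\tau(u_{ij}u_{ij}^*)$ is doubly
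stochastic, so
$$
2\geq\sum_{i,j}\frac{r_j}{r_i}\,\tau(u_{ij}u_{ij}^*)
\geq\sum_{i,j}(1+\log r_j-\log r_i)\,\tau(u_{ij}u_{ij}^*)=N. \qedhere
$$
\end{proof}

\section{Traces on the Fock space}

In \cite{ConnesSUq,Source}, traces are computed by passing to two quantum
disks, one for each factor of $\bar V_n\ox V_n$. We also treat the two factors
separately, but we use a recursion in place of an explicit model.

A \emph{balanced word} is a product
$w=T^{\sigma_1}_{\eta_1}\cdots T^{\sigma_{2k}}_{\eta_{2k}}$ in which the signs
$+$ and $-$ occur equally often. It preserves each $V_n$, and we put
$$
t_n(w)=\Tr_{V_n}(w).
$$
For fixed $k$ we regard $t_n$ as a linear form on the finite-dimensional space
$W=\bigoplus_\sigma V^{\ox2k}$, where $\sigma$ runs over the balanced sequences
of signs. Clearly $\|t_n\|=O(m_n)$.

\begin{lem}
\label{lm:entries}
Let $\tilde w$ be obtained from the word $w\ox1$ by inserting the projector $P$
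onto the first summand at any number of places. For large $n$, each diagonal
entry of $\tilde w$ on $V_{n+1}\oplus V_{n-1}$ has the form $M(q^{2n})w$, where
$M$ is a function with values in $\mathrm{End}\,W$, holomorphic near $0$ and
depending only on the entry and the insertions. If there are no insertions,
then $M(0)=1$.
\end{lem}

\begin{proof}
Multiply the matrices \eqref{eq:matrices}. Each term of a diagonal entry is a
balanced word in the same vectors, multiplied by a sign, some factors
$c_{n+r}$, and an even number of factors $s_{n+r}$. Both $c_{n+r}$ and
$s_{n+r}s_{n+r'}$ are holomorphic functions of $q^{2n}$ near $0$, with values
$1$ and $0$ at the origin.
\end{proof}

We write $x_n\sim\sum_jx_{n,j}$ if, for each $r>0$, all sufficiently long
partial sums differ from $x_n$ by $O(r^n)$.

\begin{prop}
\label{pr:expansion}
For each balanced word $w$ there are constants $a_j,b_j$ such that
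$$
t_n(w)\sim\sum_{j\geq0}q^{2jn}(a_j\rho^n+b_j\rho^{-n})\quad\text{if }N\geq3,
\qquad
t_n(w)\sim\sum_{j\geq0}q^{2jn}(a_jn+b_j)\quad\text{if }N=2.
$$
\end{prop}

\begin{proof}
Let $M_\pm$ be the functions of Lemma~\ref{lm:entries} for the two diagonal
entries of $w\ox1$. Computing the trace of $w\ox1$ in two ways, we get
\begin{equation}
N\,t_n=t_{n+1}M_+(q^{2n})+t_{n-1}M_-(q^{2n})
\label{eq:three}
\end{equation}
for large $n$. In the Kac case the vectors $Qe_i$ are orthonormal, so the
second expression in \eqref{eq:ptrace} is the ordinary partial trace of
$p_{n+1}$. The trace of $(w\ox1)p_{n+1}$ then gives the shorter recursion
\begin{equation}
\frac{[n+2]}{[n+1]}\,t_n=t_{n+1}M_+(q^{2n}).
\label{eq:two}
\end{equation}
In the Kac case we use \eqref{eq:two} and put $\ell(x)=x^{-1}-q^{-1}$.
Otherwise we use \eqref{eq:three} and put $\ell(x)=x+x^{-1}-N$.

The series $G(x)=\sum_nt_nx^n$ converges for $|x|<\rho^{-1}$. Expand the
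coefficients of the recursion in powers of $q^{2n}$ with remainder
$O(q^{2Jn})$, multiply by $x^n$ and sum. The result is
$$
\ell(x)\,G(x)=\sum_{j=1}^{J-1}G(q^{2j}x)\,K_j(x)+f_J(x),
$$
where the $K_j$ are Laurent polynomials with values in $\mathrm{End}\,W$, and
$f_J$ is holomorphic for $0<|x|<\rho^{-1}q^{-2J}$. Since $J$ is arbitrary,
this continues $G$ meromorphically to $\C$, the radius growing by a factor
$q^{-2}$ at each step. It also shows that the order of a pole at $x$ is at
most the number of zeros of $\ell$, with multiplicity, among
$x,q^2x,q^4x,\dots$

In the Kac case $\ell$ has just one zero, $\rho^{-1}$, which is simple. If
$N=2$ it has just one zero, $1$, which is double. In the remaining case it has
simple zeros at $\rho^{-1}$ and $\rho$. No sequence $x,q^2x,\dots$ contains
both, since $1<\rho^2<q^{-2}$. So the poles of $G$ lie at the points
$\rho^{\pm1}q^{-2j}$ with $j\geq0$. They are simple if $N\geq3$ and at most
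double if $N=2$. Cauchy's formula for $t_n$ now gives the expansions.
\end{proof}

\section{The dimension spectrum}

Since the multiplicities of $|D|$ grow exponentially, we use the zeta
functions of $e^{|D|}$:
$$
\Theta_b(z)=\Tr\bigl(b\,e^{-z|D|}\bigr),\qquad b\in\B,\quad
\mathrm{Re}\,z>2\log\rho .
$$
By the dimension spectrum we mean here the set of all their poles.

\begin{thm}
\label{th:spectrum}
Each $\Theta_b$ extends meromorphically to $\C$. The dimension spectrum is
$$
\Sigma=\{-2\log\rho,\ 0,\ 2\log\rho\}+2\N\log q+2\pi i\Z ,
\qquad\N=\{0,1,2,\dots\}.
$$
The poles are simple if $N\geq3$, and of order at most three if $N=2$.
\end{thm}

\begin{proof}
We have
$$
\Theta_b(z)=\sum_n e^{-z(n+3/2)}\Tr(bPE_n)+\sum_ne^{-z(n+1/2)}\Tr(bP^\dn E_n).
$$
Let $b$ be a monomial in $P$ and the $u^\pm_{\xi\eta}$. Then $\Tr(bE_n)=0$
unless the signs are balanced. If they are, \eqref{eq:rep} gives
$$
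\Tr(bE_n)=\overline{t_n(w')}\;\Tr_{V_n\ox V}(\tilde w),
$$
where $w'$ is a balanced word in the $\xi$'s and $\tilde w$ is a word in the
$\eta$'s as in Lemma~\ref{lm:entries}. That lemma and
Proposition~\ref{pr:expansion} give an expansion
$\Tr(bE_n)\sim\sum_\lambda f_\lambda(n)\lambda^n$, with $\lambda$ running over
$\{\rho^2,1,\rho^{-2}\}\,q^{2\N}$. The $f_\lambda$ are constants if $N\geq3$,
and polynomials of degree at most two if $N=2$. Summing geometric series
proves the continuation, the bound on the orders, and that all poles lie in
$\Sigma$.

It remains to see that every point of $\Sigma$ occurs. We have
$\Tr(PE_n)=m_nm_{n+1}$. For $l\geq1$, Lemma~\ref{lm:XY} shows that
$b_l=\sum_i(PX^{2l}P)_{ii}\in\B$ satisfies $\Tr(b_lE_n)=m_n^2s_n^{2l}$. As a
function of $q^{2n}$, $s_n^2$ has a simple zero at the origin. So linear
combinations of the $b_l$ produce $m_n^2(q^{2jn}+O(q^{2Jn}))$ for any
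$J>j\geq1$. Finally, $m_nm_{n+1}$ and $m_n^2$ are combinations of $\rho^{2n}$,
$1$ and $\rho^{-2n}$ with nonzero coefficients if $N\geq3$, and are quadratic
polynomials if $N=2$.
\end{proof}

Let $\tau_j(b)$ be the coefficient of $z^{-j}$ in the Laurent expansion of
$\Theta_b$ at the origin, and put
$$
\ncint b:=\tau_1(b)=\Res_{z=0}\Tr\bigl(b\,e^{-z|D|}\bigr).
$$
For $N\geq3$, $\ncint b$ is the constant term in the expansion of $\Tr(bE_n)$.

\begin{rem}
\label{rk:mellin}
For $N=2$, the Mellin transform turns the pole at the origin into simple poles
of $\Tr(b|D|^{-s})$ at $s=1,2,3$, with
$\tau_j(b)=(j-1)!\,\Res_{s=j}\Tr(b|D|^{-s})$. This recovers the dimension
spectrum found in \cite{Source}.
\end{rem}

\begin{lem}
\label{lm:anomaly}
If $b\in\B$ is traceclass, then $\tau_0(b)=\Tr b$ and $\tau_j(b)=0$ for
$j\geq1$. For all $x,y\in\B$,
\begin{equation}
\tau_0([x,y])=\sum_{j=1}^3\frac{(-1)^{j-1}}{j!}\,\tau_j\bigl(x\,\delta^j(y)\bigr).
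\label{eq:anomaly}
\end{equation}
If $N\geq3$, then $\ncint$ is a trace on $\B$, and
$\tau_0([x,y])=\ncint x\,\delta y$.
\end{lem}

\begin{proof}
For traceclass $b$, the formula defining $\Theta_b$ holds for
$\mathrm{Re}\,z>0$ and tends to $\Tr b$ as $z\downarrow0$. For the rest we may
suppose that $\delta y=ry$. Then
$\Theta_{[x,y]}(z)=(1-e^{-rz})\,\Theta_{xy}(z)$, and we compare Laurent
coefficients.
\end{proof}

\section{Local index formula}

The index map sends a unitary $v\in\Mat_r(\A)$ to $\ind(PvP)$. Since $\I^3$ is
traceclass, it is computed by the Chern character in degree three
\cite[IV.1]{Book}, which we normalize as
$$
\chi_3(a_0,a_1,a_2,a_3)=\Tr(a_0\,da_1\,da_2\,da_3),\qquad
\ind(PvP)=\chi_3(v^*,v,v^*,v).
$$
Cochains are extended to matrices by means of the matrix trace. Outside the
Kac case $\I^2$ is traceclass, and one may also use
$$
\chi_1(a_0,a_1)=\Tr(Pa_0P^\dn a_1P-Pa_1P^\dn a_0P),\qquad
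\ind(PvP)=\chi_1(v^*,v).
$$
These cyclic cocycles are nonlocal. We shall replace them by cocycles built
from the $\tau_j$ with $j\geq1$, which vanish on traceclass operators. The
method of reading off an index from the failure of a regularized trace to be a
trace is well known; see \cite{MN}, and the $\eta$-cochains of
\cite{ConnesSUq,Source}.

\begin{thm}
\label{th:one}
Suppose that $h$ is not a trace. Then
$$
\psi_1(a_0,a_1)=\sum_{j=1}^3\frac{(-1)^j}{j!}\,
\tau_j\bigl(Pa_0\,\delta^j(a_1)\bigr)
$$
is a cyclic cocycle, and $\chi_1=\psi_1+b\beta$ with $\beta(a)=\tau_0(PaP)$.
In particular $\ind(PvP)=\psi_1(v^*,v)$. If $N\geq3$, then
$\psi_1(a_0,a_1)=-\ncint Pa_0\,\delta a_1$.
\end{thm}

\begin{proof}
Apply $\tau_0$ to the identity
$$
Pa_0P^\dn a_1P-Pa_1P^\dn a_0P=P[a_0,a_1]P-[Pa_0P,Pa_1P]
$$
and use Lemma~\ref{lm:anomaly}. In the terms
$\tau_j(Pa_0P\,\delta^j(a_1)P)$ the middle $P$ can be dropped, because
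$Pa_0P^\dn\delta^j(a_1)P$ lies in $\I^2$.
\end{proof}

By Remark~\ref{rk:mellin}, for $SU_q(2)$ this is the cocycle of \cite{Source},
multiplied by the normalizing factor $-\frac12$ used there.

In the Kac case $N\geq3$, and $\ncint$ no longer vanishes on $\I^2$. For
$b\in\I^2$ the sequence $\Tr(bE_n)$ is bounded, so its expansion shows that
\begin{equation}
\ncint b=\lim_{n\to\infty}\Tr(bE_n).
\label{eq:limit}
\end{equation}
The next lemma will remove all terms of degree one from the index formula.

\begin{lem}
\label{lm:symmetric}
In the Kac case, let $e$ and $e'$ be projectors onto eigenspaces of $D$. Then
the bilinear form $(a_1,a_2)\mapsto\Tr(ea_1e'a_2)$ on $\A$ is symmetric.
\end{lem}

\begin{proof}
Take $a_1=u_{\xi\eta}$ and $a_2=u_{\xi'\eta'}$, with $\xi,\eta\in V_k$ and
$\xi',\eta'\in V_l$. As in \eqref{eq:rep}, the block of $a_1$ from $\H_m$ to
$\H_n$ is $\overline{v(\xi\ox\cdot)}\ox v(\eta\ox\cdot)\ox1$ for an intertwiner
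$v\colon V_k\ox V_m\to V_n$, and likewise for $a_2$. The projectors $e,e'$ act
by intertwiners on the last two factors. Hence
$$
\Tr(ea_1e'a_2)=\overline{f(\xi\ox\xi')}\;g(\eta\ox\eta'),
$$
where $f$ and $g$ are obtained from intertwiners $V_k\ox V_l\ox Z\to Z$, with
$Z=V_n$ or $V_n\ox V$, by tracing out $Z$. Since $Q$ is unitary, this partial
trace is implemented by $\cu$ and $\ca$. So $f$ and $g$ are intertwiners
$V_k\ox V_l\to\C$. They vanish unless $k=l$, and then they are multiples of
the form made of $k$ nested copies of $\ca$. As $Q^t=\eps Q$, exchanging the
two arguments multiplies that form by $\eps^k$. The signs coming from $f$ and
$g$ cancel.
\end{proof}

\begin{thm}
\label{th:three}
Suppose that $h$ is a trace. Then
$$
\psi_3(a_0,a_1,a_2,a_3)=\frac16\ncint Fa_0\bigl(\delta a_1\,da_2\,da_3
-da_1\,\delta a_2\,da_3+da_1\,da_2\,\delta a_3\bigr)
$$
is a cyclic cocycle, and $[\psi_3]=[\chi_3]$ in $HC^3(\A)$. In particular
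$\ind(PvP)=\psi_3(v^*,v,v^*,v)$.
\end{thm}

\begin{proof}
Write $6\psi_3=\phi_1-\phi_2+\phi_3$, where $\phi_i$ is the integral in which
$\delta$ acts on $a_i$. We introduce three cochains of degree two:
$$
\theta=\tau_0(Fa_0\,da_1\,da_2),\qquad
\kappa_1=\ncint Fa_0\,d(\delta a_1)\,da_2,\qquad
\kappa_2=\ncint Fa_0\,da_1\,d(\delta a_2).
$$
Put $\omega=a_0\,da_1\,da_2$. The Leibniz rule gives
$$
b\theta(a_0,a_1,a_2,a_3)=\tau_0(F\omega a_3-Fa_3\omega)
=\tau_0([F\omega,a_3])-2\tau_0(da_3\,\omega).
$$
By Lemma~\ref{lm:anomaly}, this says that
\begin{equation}
b\theta=\phi_3-2\chi_3 .
\label{eq:btheta}
\end{equation}
Next, $\ncint$ is a trace which vanishes on $\I^3$, so $\ncint F[a,x]=0$ for
$a\in\A$ and $x\in\I^2$. Combining this with
$$
d\delta(aa')=d(\delta a)\,a'+a\,d(\delta a')+\delta a\,da'+da\,\delta a',
$$
we find
\begin{equation}
b\kappa_1=-\phi_1-\phi_2,\qquad b\kappa_2=\phi_2+\phi_3 .
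\label{eq:bkappa}
\end{equation}
Equations \eqref{eq:btheta} and \eqref{eq:bkappa} give
$$
\psi_3=\chi_3+b\eta,\qquad\text{where}\quad
\eta=\tfrac16(3\theta-\kappa_1-2\kappa_2).
$$

We claim that $B\eta=0$. Since $\eta(a_1,a_2,1)=0$, we have
$B\eta(a_1,a_2)=\eta(1,a_1,a_2)-\eta(1,a_2,a_1)$. The three heat traces that
define $\eta(1,a_1,a_2)$ have the form
$\sum_{e,e'}\gamma_{e,e'}(z)\Tr(ea_1e'a_2)$, with coefficients independent of
$a_1,a_2$. By Lemma~\ref{lm:symmetric} they are symmetric in $a_1,a_2$. So are
their continuations, which proves the claim.

It follows that $b\psi_3=0$ and $B\psi_3=-bB\eta=0$. To prove cyclicity, use
that $F$ anticommutes with each $da$ to write
$$
B_0\psi_3(a_1,a_2,a_3)=\frac16\ncint F\bigl(da_2\,da_3\,\delta a_1
+da_3\,da_1\,\delta a_2+da_1\,da_2\,\delta a_3\bigr).
$$
This is invariant under cyclic permutations, so $3B_0\psi_3=B\psi_3=0$. Hence
$\psi_3$ is cyclic (see the Appendix), and $\psi_3-\chi_3=(b+B)\eta$.
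\end{proof}

\begin{rem}
By \eqref{eq:limit}, $\psi_3$ involves only the leading behaviour of the
operators as $n\to\infty$. It has the shape of a two-dimensional cocycle
contracted with the generator $\delta$ of a flow, like the Godbillon--Vey
cocycle of \cite[III.6]{Book}.
\end{rem}

\section{The pairing between \boldmath $HC^{\mathrm{odd}}$ and $K_1$}

We now take $v=u$. The kernel and cokernel of $PuP$ are isomorphic to the
eigenspaces of $X=u^*Pu-P$ for the eigenvalues $-1$ and $1$. By
Lemma~\ref{lm:XY}, the nonzero eigenvalues of $X$ are $\pm1/[n+1]$ for
$n\geq1$, together with a simple eigenvalue $-1$ at $n=0$. Thus
$$
\ind(PuP)=1 .
$$
For $N\geq3$ one knows that $K_1(C_r(O_Q^+))\simeq\Z$ \cite{Voigt}, just as
for $SU_q(2)$. So the index map of $D$ is an isomorphism of this group onto
$\Z$.

The local formulas give the same value. Let $N\geq3$. By Lemma~\ref{lm:XY},
$$
\Tr(PYE_n)=m_n(m_{n+2}-m_n)+m_n^2s_n^2
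=m_{2n+2}-1+\Bigl(\frac{m_n}{[n+1]}\Bigr)^2 .
$$
The expansion of $m_{2n+2}$ has no constant term. If $h$ is not a trace, the
last summand decays exponentially, and $\psi_1(u^*,u)=-\ncint PY=1$. In the
Kac case $m_n=[n+1]$, so this residue vanishes and the index passes to degree
three. Indeed, $Y=-F-X$ on the support of $X$, and $FX+XF=-2X^2$, so
$$
\psi_3(u^*,u,u^*,u)=\frac16\ncint F(-YX^2+XYX-X^2Y)
=\frac12\ncint X^2=\lim_{n\to\infty}m_n^2s_n^2=1 .
$$

The change of degree is a property of the algebra, as condition (iii) below
shows.

\begin{thm}
\label{th:drop}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] the Haar state is not a trace;
\item[(ii)] $[F,a]$ is a Hilbert--Schmidt operator for every $a\in\A$;
\item[(iii)] some cyclic $1$-cocycle on $\A$ pairs nontrivially with $u$;
\item[(iv)] the Hochschild class of $\chi_3$ vanishes.
\end{enumerate}
\end{thm}

\begin{proof}
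Proposition~\ref{pr:triple} shows that (i) implies (ii). Under (ii), the
computation leading to \eqref{eq:btheta} can be made with $\Tr$ in place of
$\tau_0$. It gives $b\theta=-2\chi_3$, hence (iv). Under (iv), Connes' exact
sequence shows that $[\chi_3]$ comes from $HC^1(\A)$ by the periodicity map.
Since $\chi_3$ pairs nontrivially with $u$, we get (iii).

Finally, suppose that $h$ is a trace. From $\bar u=Q^{-1}uQ$ and $Q^t=\eps Q$
we see that
$$
\sum_{i,j}u_{ij}^*\ox u_{ij}
=\sum_{i,j,k,l}(Q^{-1})_{ik}Q_{lj}\;u_{kl}\ox u_{ij}
$$
is a symmetric tensor. A cyclic $1$-cochain is antisymmetric, and so vanishes
on it. Hence (iii) implies (i).
\end{proof}

In the Kac case our commutators lie in $\L^p$ for all $p>2$. This is optimal:
by (iii), no odd Fredholm module over $\A$ with commutators in $\L^2$ has
nonzero index on $u$.

\section{The cyclic cohomology of \boldmath $O_N^+$}

In this section $Q=1$ and $N\geq3$. We use two published results.

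First, by Collins, H\"artel and Thom \cite{CHT} (see also \cite{Bichon}), the
spaces $H^k=\Ext^k_\A(\C,\C)$ have dimensions $1$, $\binom N2$, $\binom N2$,
$1$ for $k=0,1,2,3$, and vanish for $k>3$. Here $\A$ acts on $\C$ by the
counit. The space $H^1$ consists of the derivations at the counit, and the
defining relations identify it with $\mathfrak{so}_N(\C)$.

Second, let $\Gamma$ be the free product of $N$ copies of $\Z/2$, with
generators $g_i$. The map $u_{ij}\mapsto\delta_{ij}g_i$ makes
$\widehat\Gamma$ a quantum subgroup of $O_N^+$. Chirvasitu \cite{Chirvasitu}
proved that $O_N$ and $\widehat\Gamma$ generate $O_N^+$ topologically. That is,
a vector in a finite-dimensional representation which is invariant under both
is invariant under $O_N^+$.

\begin{thm}
\label{th:HP}
For $\A=\A(O_N^+)$ with $N\geq3$,
$$
HP^{\mathrm{ev}}(\A)=\C\,[h],\qquad HP^{\mathrm{odd}}(\A)=\C\,[\psi_3],
$$
and both classes are nonzero.
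\end{thm}

\begin{proof}
The classes are nonzero because they pair nontrivially with $1$ and $u$. To
bound the dimensions we reduce to invariant cochains, as one does for
differential forms on a compact connected Lie group.

For a tracial state $f$ on $\A$, define an endomorphism of the cyclic module
$C_n=\A^{\ox(n+1)}$ by
$$
L_f(a_0\ox\dots\ox a_n)=f(a_{0(2)}\cdots a_{n(2)})\;
a_{0(1)}\ox\dots\ox a_{n(1)} .
$$
Each $C_n$ is a direct sum of irreducible right comodules, and $L_f$ acts on a
copy of $V_k$ as $(\id\ox f)(u^{\ox k})$. In particular, $L_h$ projects onto
the invariants. It splits $C$ into cyclic submodules $C'=\mathrm{im}\,L_h$ and
$C''=\ker L_h$.

Let $f$ be the normalized trace of a $*$-representation
$\pi\colon\A\to\Mat_r(\C)$. Then $L_f$ is induced by the homomorphism
$(\id\ox\pi)\Delta\colon\A\to\Mat_r(\A)$, followed by the normalized matrix
trace. Its action on $HP^\bullet(\A)$ is therefore constant along smooth paths
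of representations. So the points of $SO_N$ act as the identity, and all
points of determinant $-1$ act by one operator $\sigma$.

A unitary representation of $\Gamma$ is an $N$-tuple of selfadjoint unitaries.
These can be diagonalized independently along smooth paths. Hence its
normalized trace acts as a convex combination of $1$ and $\sigma$. Moreover,
with $Z=\mathrm{diag}(1,-1)$, the tuples $(Z,Z,1,\dots,1)$ and
$(Z,-Z,1,\dots,1)$ are joined by a smooth path. They act as $1$ and $\sigma$
respectively, so $\sigma=1$.

Choose finitely many elements that generate a dense subgroup of $O_N$. Choose
also an injective finite-dimensional unitary representation of $\Gamma$; one
exists because $\Gamma$ is virtually free. Let $f$ be the average of the
corresponding tracial states. We have just seen that $L_f$ acts as the
identity on $HP^\bullet(\A)$.

Suppose that $\xi\in V_k$ is fixed by $(\id\ox f)(u^{\ox k})$. This operator
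is an average of contractions, so $\xi$ is fixed by each of them. Thus $\xi$
is $O_N$-invariant. The contraction coming from $\Gamma$ multiplies
$e_{i_1}\ox\dots\ox e_{i_k}$ by the normalized trace of
$g_{i_1}\cdots g_{i_k}$, which equals $1$ only if this product is trivial.
Thus $\xi$ is also $\widehat\Gamma$-invariant, and so $\xi=0$ if $k\geq1$. It
follows that $1-L_f$ is an automorphism of $C''$. Since it acts as zero on
$HP^\bullet(C'')$, we conclude that
$$
HP^\bullet(C'')=0,\qquad HP^\bullet(\A)=HP^\bullet(C').
$$

Applying the counit to the first factor maps $C'_n$ bijectively onto
$\A^{\ox n}$. The inverse is $x\mapsto S(x_{(1)})\ox x_{(0)}$, with $S$ the
antipode. This identifies $(C',b)$ with the Hochschild complex of $\A$ with
coefficients in $\C$. So the Hochschild cohomology of $C'$ is $H^\bullet$.

Write $HC^k$ for $HC^k(C')$. As $H^k=0$ for $k>3$, Connes' exact sequence
shows that $HC^3=HP^{\mathrm{odd}}(\A)$ and that $HC^2$ maps onto
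$HP^{\mathrm{ev}}(\A)$. It also gives $HC^0=\C$, and the exact sequence
$$
0\to HC^1\to H^1\to HC^0\to HC^2\to H^2\to HC^1\to HC^3\to H^3 .
$$
This sequence is equivariant for the conjugation action of $SO_N$ on $\A$. The
action is trivial on $HC^0$, and by homotopy invariance also on $HC^3$. On
$H^1$ it is the adjoint action, which has no trivial component since $N\geq3$.
Therefore $HC^1=H^1$, and $HC^1\to HC^3$ is zero. So $H^2\to HC^1$ is onto,
and it is bijective because the dimensions agree. It follows that $HC^0$ maps
onto $HC^2$ and that $HC^3$ embeds in $H^3$. Both periodic groups thus have
dimension at most one.
\end{proof}

\begin{rem}
The proof identifies $HP^{\mathrm{odd}}(\A)$ with $H^3$. The Chern character
of $D$ therefore corresponds to a generator of the top cohomology in the
Poincar\'e duality of \cite{CHT}. The averaging argument needs a tracial Haar
state, and we do not determine $HP^\bullet(\A(O_Q^+))$ for general $Q$.
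\end{rem}

\appendix
\section{Conventions in cyclic cohomology}

We follow \cite{Book,Loday}. For an $(n+1)$-linear form $\phi$ on $\A$,
\begin{align*}
b\phi(a_0,\dots,a_{n+1})
&=\sum_{j=0}^n(-1)^j\phi(a_0,\dots,a_ja_{j+1},\dots,a_{n+1})
+(-1)^{n+1}\phi(a_{n+1}a_0,a_1,\dots,a_n),\\
B_0\phi(a_1,\dots,a_n)&=\phi(1,a_1,\dots,a_n)-(-1)^n\phi(a_1,\dots,a_n,1),
\end{align*}
and $B\phi$ is the signed sum of the cyclic permutations of $B_0\phi$. One has
$bB+Bb=0$, and $B$ vanishes on cyclic cochains. A cochain with $b\phi=0$ and
$B_0\phi=0$ is cyclic. Two cyclic cocycles which differ by $(b+B)\eta$ have
the same class. For any cyclic module, Hochschild and cyclic cohomology are
related by Connes' exact sequence
$$
\cdots\to HC^n\to HH^n\to HC^{n-1}\to HC^{n+1}\to HH^{n+1}\to\cdots
$$
The periodicity map $HC^{n-1}\to HC^{n+1}$ respects the pairing with
$K$-theory, up to nonzero normalizing constants, and $HP^\bullet$ is the
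direct limit along it.

Homotopy invariance is used in the following form. Given a homomorphism from
$\A$ to the algebraic tensor product $\A'\ox C^\infty[0,1]$, its evaluations
at $0$ and $1$ induce the same map $HP^\bullet(\A')\to HP^\bullet(\A)$. This
follows by integrating over $[0,1]$ the Cartan homotopy formula
\cite[\S4.1]{Loday} for the derivation $d/dt$.

\begin{thebibliography}{99}

\bibitem{Banica}
T. Banica,
``Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$'',
C. R. Acad. Sci. Paris S\'er. I {\bf 322} (1996), 241--244.

\bibitem{Bichon}
J. Bichon,
``Hochschild homology of Hopf algebras and free Yetter--Drinfeld resolutions
of the counit'',
Compos. Math. {\bf 149} (2013), 658--678.

\bibitem{BdRV}
J. Bichon, A. De Rijdt and S. Vaes,
``Ergodic coactions with large multiplicity and monoidal equivalence of
quantum groups'',
Commun. Math. Phys. {\bf 262} (2006), 703--728.

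\bibitem{BO}
N. P. Brown and N. Ozawa,
\textit{$C^*$-Algebras and Finite-Dimensional Approximations},
Amer. Math. Soc., Providence, 2008.

\bibitem{Chirvasitu}
A. Chirvasitu,
``Topological generation results for free unitary and orthogonal groups'',
Internat. J. Math. {\bf 31} (2020); arXiv:1904.03974.

\bibitem{CHT}
B. Collins, J. H\"artel and A. Thom,
``Homology of free quantum groups'',
C. R. Math. Acad. Sci. Paris {\bf 347} (2009), 271--276.

\bibitem{ConnesHyper}
A. Connes,
``Compact metric spaces, Fredholm modules, and hyperfiniteness'',
Ergodic Theory Dynam. Systems {\bf 9} (1989), 207--220.

\bibitem{Book}
A. Connes,
\textit{Noncommutative Geometry},
Academic Press, San Diego, 1994.

\bibitem{ConnesSUq}
A. Connes,
``Cyclic cohomology, quantum group symmetries and the local index formula for
$SU_q(2)$'',
J. Inst. Math. Jussieu {\bf 3} (2004), 17--68.

\bibitem{CM}
A. Connes and H. Moscovici,
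``The local index formula in noncommutative geometry'',
Geom. Funct. Anal. {\bf 5} (1995), 174--243.

\bibitem{Naiad}
L. D\c{a}browski, G. Landi, A. Sitarz, W. van Suijlekom and J. C. V\'arilly,
``The Dirac operator on $SU_q(2)$'',
Commun. Math. Phys. {\bf 259} (2005), 729--759.

\bibitem{DeSadeleer}
L. De Sadeleer,
``Deformations of spectral triples and their quantum isometry groups via
monoidal equivalences'',
Lett. Math. Phys. {\bf 107} (2017), 673--715.

\bibitem{HN}
E. Habbestad and S. Neshveyev,
``Subproduct systems with quantum group symmetry'',
J. Noncommut. Geom. {\bf 18} (2024), 93--121.

\bibitem{HK}
T. Hadfield and U. Kr\"ahmer,
``Twisted homology of quantum $SL(2)$'',
K-Theory {\bf 34} (2005), 327--360.

\bibitem{KRS}
U. Kr\"ahmer, A. Rennie and R. Senior,
``A residue formula for the fundamental Hochschild $3$-cocycle for $SU_q(2)$'',
J. Lie Theory {\bf 22} (2012), 557--585.

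\bibitem{Loday}
J.-L. Loday,
\textit{Cyclic Homology},
Springer, Berlin, 1992.

\bibitem{MNW}
T. Masuda, Y. Nakagami and J. Watanabe,
``Noncommutative differential geometry on the quantum $SU(2)$. I: An algebraic
viewpoint'',
K-Theory {\bf 4} (1990), 157--180.

\bibitem{MN}
R. B. Melrose and V. Nistor,
``Homology of pseudodifferential operators I. Manifolds with boundary'',
arXiv:funct-an/9606005.

\bibitem{NTDirac}
S. Neshveyev and L. Tuset,
``The Dirac operator on compact quantum groups'',
J. Reine Angew. Math. {\bf 641} (2010), 1--20.

\bibitem{NTBook}
S. Neshveyev and L. Tuset,
\textit{Compact Quantum Groups and Their Representation Categories},
Soc. Math. France, Paris, 2013.

\bibitem{RSY}
A. Rennie, A. Sitarz and M. Yamashita,
``Twisted cyclic cohomology and modular Fredholm modules'',
SIGMA {\bf 9} (2013), 051.

\bibitem{Source}
W. van Suijlekom, L. D\c{a}browski, G. Landi, A. Sitarz and J. C. V\'arilly,
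``The local index formula for $SU_q(2)$'',
K-Theory {\bf 35} (2005), 375--394.

\bibitem{VDW}
A. Van Daele and S. Wang,
``Universal quantum groups'',
Internat. J. Math. {\bf 7} (1996), 255--263.

\bibitem{Voigt}
C. Voigt,
``The Baum--Connes conjecture for free orthogonal quantum groups'',
Adv. Math. {\bf 227} (2011), 1873--1913.

\end{thebibliography}
\end{document}
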